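# Large-data asymptotics on the whole plane for the Kadomtsev–Petviashvili–Burgers equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-time profile of solutions of the generalized KP–Burgers equations uniformly on $\mathbb R^2$. Fukuda recently found the profile of small smooth solutions in the region $|y|=o(t^{3/4})$. We show that his formula holds for $|y|=o(t^{5/4})$, that this range is sharp, and we identify the profile beyond it. For the quadratic equation we need neither smallness nor regularity beyond $L^2$. For higher powers the results apply to every bounded solution. We also treat data that violate the zero-mass condition, for which the sharp decay rate is $t^{-5/4}$.

## 1. Introduction

Let $p\ge1$ be an integer, $\nu>0$ and $\varepsilon=\pm1$. We consider real solutions of

$$
u_t+u^pu_x+u_{xxx}+\varepsilon\partial_x^{-1}u_{yy}-\nu u_{xx}=0,\qquad u(0)=u_0,\qquad (x,y)\in\mathbb R^2. \tag{1.1}
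$$

We write $\|\cdot\|_q$ for the norm of $L^q(\mathbb R^2)$. For a time interval $I\subset[0,\infty)$, $L^q(I)$ means $L^q(\mathbb R^2\times I)$. Put

$$
A(k)=\frac{|k|^{1/2}}{4\pi^{3/2}}\,e^{-\nu k^2-\frac{i\pi\varepsilon}{4}\operatorname{sgn}k},\qquad
\kappa(X)=\int_{\mathbb R}A(k)e^{ikX}\,dk .
$$

Whenever $(x,y,t)$ is given, $X$ denotes

$$
X=\frac1{\sqrt t}\Big(x+\frac{\varepsilon y^2}{4t}\Big).
$$

Then $K(x,y,t)=t^{-5/4}\kappa(X)$ is the fundamental solution of $\partial_t+\varepsilon\partial_x^{-1}\partial_y^2-\nu\partial_x^2$.

### 1.1 Previous results

Suppose that $u_0,\partial_x^{-1}u_0\in H^3$ and that

$$
B(u_0)=\|u_0\|_{H^1}^2+\|\partial_x^2u_0\|_2^2+\|\partial_x^{-1}\partial_yu_0\|_2^2
$$

is small. Molinet [5] constructed a global solution, bounded in $H^3$. Under further integrability assumptions he proved that $\|u(t)\|_\infty$ is $O(t^{-7/4})$ for $p\ge2$ and $O(t^{-3/2})$ for $p=1$; see the account in [2]. Fukuda and Hirayama [3] showed that the rate for $p\geq2$ is optimal when

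$$
\mathcal N_0=\int_{\mathbb R^2}\partial_x^{-1}u_0\,dx\,dy-\frac1{p+1}\int_0^\infty\!\!\int_{\mathbb R^2}u^{p+1}\,dx\,dy\,dt
$$

is nonzero. To my knowledge, the best result so far is the following.

**Theorem (Fukuda [2, Theorem 1.1]).** *Let $p\ge1$, $u_0,\partial_x^{-1}u_0\in H^3$ and $(1+|x|)u_0\in L^1$, and let $B(u_0)$ be small. Then $\|u(t)\|_\infty=O(t^{-7/4})$, and*

$$
\lim_{t\to\infty}t^{7/4}\sup_{x\in\mathbb R,\ |y|\le r(t)}|u-\mathcal N_0\,\partial_xK|=0 \tag{1.2}
$$

*for every positive function $r(t)=o(t^{3/4})$.*

These hypotheses imply $\partial_x^{-1}u_0\in L^1$ [2, Remark 1.2]. They also imply the zero-mass condition $\int u_0(x,y)\,dx=0$ for a.e. $y$. The profile outside $|y|=o(t^{3/4})$ is left open in [2].

For $p=1$, global well-posedness at low regularity is due to Molinet–Ribaud [6], Kojok [4] and Darwich [1].

### 1.2 New results

Let $U(t)$ be the Fourier multiplier $e^{it(\xi^3-\varepsilon\eta^2/\xi)}$ and let $W(t)=U(t)e^{\nu t\partial_x^2}$. We understand (1.1) as the integral equation

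$$
u(t)=W(t)u_0+\int_0^t\partial_xW(t-s)F(s)\,ds,\qquad F=-\frac{u^{p+1}}{p+1}. \tag{1.3}
$$

This formulation needs no zero-mass condition; compare [7].

Call a real solution $u\in C([0,\infty);L^2)$ of (1.3) **admissible** if $u\in L^4([0,T])$ for every $T<\infty$ and, when $p\ge2$, $u$ is bounded on $\mathbb R^2\times[0,\infty)$. Put $M=1$ if $p=1$, and $M=\|u\|_{L^\infty}^{p-1}$ if $p\geq 2$. No smallness is required. The solutions in Fukuda's theorem are admissible, and there are many more.

**Proposition 1.**

(a) *If $p=1$, every real $u_0\in L^2$ generates a unique admissible solution.*

(b) *If $p\ge2$, the same holds when $u_0,\partial_x^2u_0,\partial_yu_0\in L^2$ and*

$$
\|u_0\|_2\Big(\|u_0\|_2^{1/4}\|\partial_x^2u_0\|_2^{1/4}\|\partial_yu_0\|_2^{1/2}\Big)^{p-1}\le\delta,
$$

*where $\delta=\delta(p,\nu)>0$.*

Part (a) is the known $L^2$ theory in the form we need. The condition in (b) is weaker than smallness of $B(u_0)$. For example, if $f$ is any real Schwartz function, then $f(x,Ny)$ satisfies it for large $N$.

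**Theorem 2 (uniform profile).** *Let $u$ be admissible and let $u_0=\partial_x\phi$ with $\phi\in L^1\cap L^2$. Then*

$$
\|u(t)\|_\infty\le C\big(\|\phi\|_1+\|\phi\|_2^2\big)\,t^{-7/4},\qquad t>0, \tag{1.4}
$$

*where $C$ depends only on $p,\nu$ and upper bounds for $M$ and $\|u_0\|_2$. The functions*

$$
\Phi(y)=\int_{\mathbb R}\phi(x,y)\,dx,\qquad m(s)=\frac1{p+1}\int_{\mathbb R^2}u^{p+1}(x,y,s)\,dx\,dy
$$

*are integrable. Define*

$$
P(X,Y)=\int_{\mathbb R}\kappa'\Big(X-\frac{\varepsilon Yw}{2}\Big)\Phi(w)\,dw,\qquad
Q(X,\lambda)=\int_0^\infty\kappa'\Big(X+\frac{\varepsilon\lambda^2s}{4}\Big)m(s)\,ds .
$$

*Then*

$$
\lim_{t\to\infty}\ \sup_{(x,y)\in\mathbb R^2}\Big|\,t^{7/4}u(x,y,t)-P\Big(X,\frac{y}{t^{3/2}}\Big)+Q\Big(X,\frac{y}{t^{5/4}}\Big)\Big|=0. \tag{1.5}
$$

Write $\Phi_*=\int\Phi$ and $m_*=\int m$, so that $\mathcal N_0=\Phi_*-m_*$.

**Corollary 3.** *Under the hypotheses of Theorem 2 the following hold.*

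(a) *Formula (1.2) holds whenever $r(t)=o(t^{5/4})$. If $m\not\equiv0$, it holds only for such $r$.*

(b) *If $r_1(t)/t^{5/4}\to\infty$ and $r_2(t)/t^{3/2}\to0$, then $u=\Phi_*\partial_xK+o(t^{-7/4})$ uniformly on $r_1(t)\le|y|\le r_2(t)$.*

(c) *If $r(t)/t^{3/2}\to\infty$, then $u=o(t^{-7/4})$ uniformly on $|y|\ge r(t)$.*

(d) *We have*

$$
\lim_{t\to\infty}t^{7/4}\|u(t)\|_\infty=\Lambda:=\max\Big\{\sup_{X,\lambda}|\Phi_*\kappa'(X)-Q(X,\lambda)|,\ \sup_{X,Y}|P(X,Y)|\Big\},
$$

*and $\Lambda=0$ if and only if $\Phi=0$ and $m=0$ a.e.*

*In particular, if $p$ is odd and $u_0\ne0$, then the range in (a) is sharp and $\Lambda>0$, even when $\mathcal N_0=0$.*

**Theorem 4 (no zero-mass condition).** *Let $u$ be admissible with $u_0\in L^1\cap L^2$, and put $\mu(y)=\int u_0(x,y)\,dx$. Then*

$$
\|u(t)-W(t)u_0\|_\infty\le Ct^{-3/2},\qquad t\ge1, \tag{1.6}
$$

*where $C$ also depends on $\|u_0\|_1$, and*

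$$
\lim_{t\to\infty}\ \sup_{(x,y)\in\mathbb R^2}\Big|\,t^{5/4}u(x,y,t)-\int_{\mathbb R}\kappa\Big(X-\frac{\varepsilon yw}{2t^{3/2}}\Big)\mu(w)\,dw\Big|=0. \tag{1.7}
$$

*The limit of $t^{5/4}\|u(t)\|_\infty$ exists, and it is positive unless $\mu=0$ a.e.*

For $p=1$ these results hold for data of any size and both signs of $\varepsilon$. For $p\ge2$ we do not claim that every large datum generates a bounded global solution.

The proofs rest on three observations.

1. The energy identity bounds $u_x$ in space-time $L^2$, and the KP Strichartz norm is space-time $L^4$. Thus $uu_x$ lies exactly in the dual Strichartz space $L^{4/3}$. The standard subdivision of the time axis then gives global bounds without smallness.
2. A wave emitted at time $s$ lies near the parabola $x=-\varepsilon y^2/(4(t-s))$. Its displacement from the parabola for $s=0$ is about $y^2s/(4t^2)$. This reaches the diffusive width $\sqrt t$ when $|y|\sim t^{5/4}$.
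3. The incoming and outgoing parabolas in Duhamel's formula curve in opposite directions. This gives the gain needed for Theorem 4.

Strichartz estimates were applied to KP–Burgers in [6]. The idea of controlling $\int\|u\|_2^2\,dt$ through the equation for $\partial_x^{-1}u$ comes from [5]. Apart from textbook inequalities, the only result we quote is Saut's dispersive estimate [8], valid for both signs of $\varepsilon$:

$$
\|U(t)f\|_\infty\le C|t|^{-1}\|f\|_1 . \tag{1.8}
$$

## 2. Linear estimates

### 2.1 Space-time bounds

For an interval $I$ with left endpoint $a$, set

$$
\|v\|_{Z(I)}=\sup_{t\in I}\|v(t)\|_2+\|v\|_{L^4(I)}+\|v_x\|_{L^2(I)} .
$$

For real data consider

$$
v(t)=W(t-a)v_a+\int_a^tW(t-s)(f+\partial_xg)(s)\,ds. \tag{2.1}
$$

**Lemma 5.** *If $v_a\in L^2$, $f\in L^{4/3}(I)$ and $g\in L^2(I)$, then $v\in C(\overline I;L^2)$ and*

$$
\|v\|_{Z(I)}\le C_0\big(\|v_a\|_2+\|f\|_{L^{4/3}(I)}+\|g\|_{L^2(I)}\big), \tag{2.2}
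$$

*where $C_0$ depends only on $\nu$. Moreover,*

$$
\|v(t)\|_2^2+2\nu\int_a^t\|v_x\|_2^2\,ds=\|v_a\|_2^2+2\int_a^t\big(\langle f,v\rangle-\langle g,v_x\rangle\big)\,ds. \tag{2.3}
$$

*Proof.* By density we may assume that the data are smooth and rapidly decreasing, with spatial Fourier transforms supported in a compact subset of $\{\xi\ne0\}$. Then (2.3) follows by pairing the differential equation with $v$. To prove (2.2) we treat the three data separately.

Interpolate (1.8) with unitarity, and use that the heat semigroup contracts every $L^q$. This gives

$$
\|U(t)e^{\tau\partial_x^2}\|_{L^{4/3}\to L^4}\le C|t|^{-1/2},\qquad \tau\ge0.
$$

Hence both $W(t-s)$, for $t>s$, and $W(t)W(s)^*=U(t-s)e^{\nu(t+s)\partial_x^2}$ have norm at most $C|t-s|^{-1/2}$. The Hardy–Littlewood–Sobolev inequality and the $TT^*$ argument give the $L^4(I)$ bounds for the contributions of $f$ and $v_a$. Identity (2.3) then gives the other two norms for all three contributions. For $g$ we use $2|\langle g,v_x\rangle|\le\nu\|v_x\|_2^2+\nu^{-1}\|g\|_2^2$.

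It remains to bound the contribution $v$ of $g$ in $L^4(I)$. With $b=\sup I$ and a test function $h$,

$$
\int_I\langle v,h\rangle\,dt=-\int_I\Big\langle g(s),\ \partial_x\int_s^bW(t-s)^*h(t)\,dt\Big\rangle ds .
$$

The estimate already proved for $f$ holds equally for $W^*$ with time reversed. So the right side is at most $C\|g\|_{L^2(I)}\|h\|_{L^{4/3}(I)}$ in absolute value. ∎

**Lemma 6.** *Let $I=[a,b)$, $b\le\infty$. Suppose that $v$ satisfies (2.1), that $\|v\|_{Z([a,T])}<\infty$ for $T<b$, and that*

$$
|f|\le V|v_x|,\qquad |g|\le V|v|+h,
$$

*with $V\in L^4(I)$ and $h\in L^2(I)$. Then*

$$
\|v\|_{Z(I)}\le C\big(\|v_a\|_2+\|h\|_{L^2(I)}\big),
$$

*where $C$ depends only on $\nu$ and an upper bound for $\|V\|_{L^4(I)}$.*

*Proof.* Split $[a,T]$ into at most $1+(2C_0\|V\|_{L^4(I)})^4$ intervals $J$ with $C_0\|V\|_{L^4(J)}\le\frac12$. By (2.2) and Hölder's inequality,

$$
\|v\|_{Z(J)}\le C_0\big(\|v(\inf J)\|_2+\|h\|_{L^2(J)}\big)+\tfrac12\|v\|_{Z(J)} .
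$$

Absorb the last term, iterate over the intervals, and let $T\to b$. ∎

### 2.2 The kernel

For $j=-1,0,1$ define

$$
\kappa_{j,t}(X)=\int_{\mathbb R}(ik)^jA(k)e^{ikX+ik^3/\sqrt t}\,dk,\qquad S_j(x,y,t)=t^{-5/4-j/2}\kappa_{j,t}(X).
$$

The integrals converge absolutely. We have $\partial_xS_{-1}=S_0$ and $\partial_xS_0=S_1$. The Fresnel integral

$$
\int_{\mathbb R}e^{iy\eta-i\varepsilon t\eta^2/\xi}\,d\eta=\sqrt{\pi|\xi|/t}\;e^{\frac{i\varepsilon\xi y^2}{4t}-\frac{i\pi\varepsilon}{4}\operatorname{sgn}\xi}
$$

and the substitution $k=\sqrt t\,\xi$ show that $W(t)f=S_0(t)*f$ and $\partial_xW(t)f=S_1(t)*f$ for $f\in L^1\cap L^2$.

The functions $\kappa$ and $\kappa'$ are bounded, Lipschitz, and tend to zero at infinity. Directly from the definitions,

$$
|\kappa_{j,t}|\le C\quad(j=-1,0,1),\qquad |\kappa_{j,t}-\kappa^{(j)}|\le Ct^{-1/2}\quad(j=0,1). \tag{2.4}
$$

Consequently

$$
\|S_1(t)*f\|_\infty\le Ct^{-7/4}\|f\|_1,\qquad \|S_1(t)*f\|_\infty\le Ct^{-3/4}\|f_{xx}\|_1 . \tag{2.5}
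$$

The second bound holds when $f,f_x,f_{xx}\in L^1$, because then $S_1*f=S_{-1}*f_{xx}$.

We also need

$$
\kappa'\in L^1(\mathbb R),\qquad \|\kappa_{1,t}\|_{L^1(\mathbb R)}\le C(1+t^{-1/4})\ \ (t>0),\qquad \|\kappa_{0,t}\|_{L^1(\mathbb R)}\le C\ \ (t\ge1). \tag{2.6}
$$

To prove this, let $b_j(k)=(ik)^jA(k)e^{ik^3/\sqrt t}$, which is absolutely continuous for $j=0,1$. We have $\|b_1\|_{L^2}\le C$ and $\|b_1'\|_{L^2}\le C(1+t^{-1/2})$. Plancherel's theorem and the one-dimensional inequality $\|h\|_{L^1}^2\le C\|h\|_{L^2}\|Xh\|_{L^2}$ give the second assertion. Omitting the cubic phase gives the first.

For $t\ge1$, $b_0'$ is bounded in $L^{3/2}$. By Hausdorff–Young, $X\kappa_{0,t}$ is bounded in $L^3$. Hölder's inequality on $|X|\ge1$ and (2.4) give the third assertion.

## 3. Global bounds without smallness

From now on, constants may depend on $p,\nu$ and upper bounds for $M$ and $\|u_0\|_2$.

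**Proposition 7.** *Let $u$ be admissible.*

(i) *$\|u(t)\|_2$ is nonincreasing, and $\|u\|_{Z([a,\infty))}\le C\|u(a)\|_2$ for all $a\ge0$.*

(ii) *$\|\partial_x^ku(t)\|_2\le Ct^{-k/2}\|u(t/2)\|_2$ for $t>0$ and $k=0,1,2$.*

(iii) *If $u_0=\partial_x\phi$ with $\phi\in L^2$, then $\int_0^\infty\|u(t)\|_2^2\,dt\le C\|\phi\|_2^2$.*

*Proof.* (i) Since $|F|\le Mu^2$, we have $F\in L^2([0,T])$. By Lemma 5, $\|u\|_{Z([0,T])}<\infty$. For a.e. $(y,t)$ the function $u(\cdot,y,t)$ lies in $H^1(\mathbb R)$, so $\int Fu_x\,dx=0$. Thus (2.3) gives

$$
\|u(t)\|_2^2+2\nu\int_0^t\|u_x\|_2^2\,ds=\|u_0\|_2^2 .
$$

We can therefore split $[a,T]$ into at most $1+2C_0^2M^2\|u_0\|_2^2/\nu$ intervals $J$ with $C_0M\|u_x\|_{L^2(J)}\le\frac12$. On each of them apply (2.2) with $f=F_x=-u^pu_x$ and $g=0$:

$$
\|u\|_{Z(J)}\le C_0\|u(a)\|_2+C_0M\|u\|_{L^4(J)}\|u_x\|_{L^2(J)}\le C_0\|u(a)\|_2+\tfrac12\|u\|_{Z(J)} .
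$$

Sum over $J$ and let $T\to\infty$.

(ii) Put $u^\rho=u(x+\rho,y,t)$ and $D_\rho u=(u^\rho-u)/\rho$. Fix $t>0$ and let $E=\|u(t/2)\|_2$. By (i) there is $a_1\in(t/2,3t/4)$ with $\|u_x(a_1)\|_2\le Ct^{-1/2}E$.

The function $D_\rho u$ satisfies (2.1) with $f=0$ and $g=D_\rho F$, and

$$
|D_\rho F|\le M(|u|+|u^\rho|)\,|D_\rho u| .
$$

By (i), Lemma 6 applies uniformly in $\rho$. Letting $\rho\to0$ and using weak lower semicontinuity, we get

$$
\|u_x\|_{Z([a_1,\infty))}\le Ct^{-1/2}E. \tag{3.1}
$$

This proves the case $k=1$. It also provides $a_2\in(3t/4,t)$ with $\|u_{xx}(a_2)\|_2\le Ct^{-1}E$.

On $[a_2,\infty)$, the function $D_\rho u_x$ satisfies (2.1) with $f=0$ and $g=-D_\rho(u^pu_x)$, and

$$
|g|\le M|u^\rho|\,|D_\rho u_x|+pM|u_x|\,|D_\rho u| .
$$

By (3.1), the last term has space-time $L^2$ norm at most $pM\|u_x\|_{L^4([a_2,\infty))}^2\le Ct^{-1}E^2$. Lemma 6 yields $\|u_{xx}(t)\|_2\le Ct^{-1}(E+E^2)$. Since $E\le\|u_0\|_2$, this proves the case $k=2$.

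(iii) We have $F\in L^{4/3}([0,T])$, because $u\in L^4([0,T])\cap L^2([0,T])$. Define

$$
v(t)=W(t)\phi+\int_0^tW(t-s)F(s)\,ds .
$$

Then $\|v\|_{Z([0,T])}<\infty$, $v_x=u$ and $|F|\le M|u||v_x|$. Lemma 6 with $V=M|u|$ gives $\|v_x\|_{L^2([0,\infty))}\le C\|\phi\|_2$. ∎

Below we use the Gagliardo–Nirenberg inequalities

$$
\|f_x\|_4^2\le3\|f\|_4\|f_{xx}\|_4,\qquad \|f_x\|_4^2\le3\|f\|_\infty\|f_{xx}\|_2, \tag{3.2}
$$

which follow from $\int f_x^4=-3\int ff_x^2f_{xx}$.

*Proof of Proposition 1.* Uniqueness, also on finite intervals, follows from Lemma 6 applied to the difference of two solutions.

(a) By (2.2), $\|W(\cdot)u_0\|_{L^4([0,T])}\to0$ as $T\to0$. Hence, again by (2.2), the right side of (1.3) is a contraction on a small ball of $L^4([0,T])$ for small $T$. Its fixed point lies in $C([0,T];L^2)$.

Suppose the maximal existence time $T^*$ is finite. The proof of Proposition 7(i) gives $u\in L^4([0,T^*))$, so $F\in L^2([0,T^*))$. By Lemma 5, $u$ extends continuously to $T^*$. It can then be continued past $T^*$, a contradiction.

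(b) Since $(1+\xi^4+\eta^2)^{-1}$ is integrable, $\|f\|_\infty\le C(\|f\|_2+\|f_{xx}\|_2+\|f_y\|_2)$. Rescaling $x$ and $y$ separately gives

$$
\|f\|_\infty\le C\|f\|_2^{1/4}\|f_{xx}\|_2^{1/4}\|f_y\|_2^{1/2}. \tag{3.3}
$$

Take all space-time norms over $[0,\infty)$. Let $\mathcal B$ be the set of real $u\in C([0,\infty);L^2)$ such that

$$
\|Du\|_Z\le2C_0\|Du_0\|_2\quad\text{for } D\in\{1,\partial_y,\partial_x^2\}.
$$

By weak lower semicontinuity, $\mathcal B$ is complete for the metric $\|u-\tilde u\|_Z$. Let $M_1=\sup_{u\in\mathcal B}\|u\|_{L^\infty}^{p-1}$. By (3.3), $M_1\|u\|_{L^4}\le C(p,\nu)\delta$ on $\mathcal B$. The chain rule and (3.2) give

$$
\|DF(u)\|_{L^2}\le(1+3p)M_1\|u\|_{L^4}\|Du\|_{L^4},
$$

$$
\|F(u)-F(\tilde u)\|_{L^2}\le M_1\big(\|u\|_{L^4}+\|\tilde u\|_{L^4}\big)\|u-\tilde u\|_{L^4}.
$$

By (2.2), the right side of (1.3) is a contraction of $\mathcal B$ when $\delta$ is small. Its fixed point is bounded by (3.3). ∎

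We now estimate the nonlinear part of an admissible solution,

$$
n(t):=u(t)-W(t)u_0=\int_0^tS_1(t-s)*F(s)\,ds .
$$

By Proposition 7(ii), $F(s)$, $F_x(s)$ and $F_{xx}(s)$ are integrable for $s>0$, and

$$
\|F(s)\|_1\le M\|u(s)\|_2^2,\qquad
\|F_{xx}(s)\|_1\le M\big(\|u\|_2\|u_{xx}\|_2+p\|u_x\|_2^2\big)\le\frac Cs\|u(s/2)\|_2^2 . \tag{3.4}
$$

The second bound in (2.5) and the monotonicity of $\|u(s)\|_2$ give

$$
\int_{t/2}^t\|S_1(t-s)*F(s)\|_\infty\,ds\le Ct^{-3/4}\|u(t/4)\|_2^2\le Ct^{-7/4}\int_{t/8}^{t/4}\|u(s)\|_2^2\,ds. \tag{3.5}
$$

Using the first bound in (2.5) on $[0,t/2]$, we conclude that every admissible solution satisfies

$$
\|n(t)\|_\infty\le Ct^{-7/4}\int_0^{t/2}\|u(s)\|_2^2\,ds,\qquad t>0. \tag{3.6}
$$

These estimates also show that the integral defining $n(t)$ converges absolutely and is continuous in $(x,y)$.

## 4. The uniform profile

The first lemma is essentially contained in [2, Section 3.2, Step 4] and [3, Theorem 2.8]. We include a short proof.

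**Lemma 8.** *Let $f\in L^1(\mathbb R^2)$ and $j\in\{0,1\}$. As $t\to\infty$, uniformly in $(x,y)$,*

$$
t^{5/4+j/2}(S_j(t)*f)(x,y)=\int_{\mathbb R^2}\kappa^{(j)}\Big(X-\frac{\varepsilon yw}{2t^{3/2}}\Big)f(z,w)\,dz\,dw+o(1).
$$

*Proof.* We have

$$
\frac1{\sqrt t}\Big(x-z+\frac{\varepsilon(y-w)^2}{4t}\Big)=X-\frac{\varepsilon yw}{2t^{3/2}}-\frac z{\sqrt t}+\frac{\varepsilon w^2}{4t^{3/2}} .
$$

By (2.4), the error is at most

$$
Ct^{-1/2}\|f\|_1+C\int\min\{1,\ |z|t^{-1/2}+w^2t^{-3/2}\}\,|f(z,w)|\,dz\,dw .
$$

This tends to zero by dominated convergence. ∎

**Lemma 9.** *Let $G\in L^1(\mathbb R^2\times(0,\infty))$ and write $\lambda=y/t^{5/4}$. As $t\to\infty$, uniformly in $(x,y)$,*

$$
t^{7/4}\int_0^{t/2}\big(S_1(t-s)*G(s)\big)(x,y)\,ds=\iiint\kappa'\Big(X+\frac{\varepsilon\lambda^2s}{4}\Big)G(z,w,s)\,dz\,dw\,ds+o(1).
$$

*Proof.* Both main terms are bounded by $C\|G\|_{L^1}$, uniformly in $(x,y,t)$. By density we may assume that $G$ is bounded and supported where $|z|,|w|,s\le R$. In this proof constants may depend on $G$, and $t$ is large. Put

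$$
\theta=\frac t{t-s},\qquad \sigma=\frac1{\sqrt t}\Big(x-z+\frac{\varepsilon(y-w)^2}{4(t-s)}\Big).
$$

Then

$$
t^{7/4}S_1(x-z,y-w,t-s)=\theta^{7/4}\kappa_{1,t-s}(\theta^{1/2}\sigma).
$$

On the support of $G$ we have $\theta=1+O(1/t)$. Since $\kappa'$ is continuous and vanishes at infinity, $\sup_\sigma|\kappa'(\theta^{1/2}\sigma)-\kappa'(\sigma)|\to0$ as $\theta\to1$. By (2.4), it therefore suffices to prove that

$$
\iiint\Big[\kappa'(\sigma)-\kappa'\Big(X+\frac{\varepsilon\lambda^2s}4\Big)\Big]G\,dz\,dw\,ds\longrightarrow0 \tag{4.1}
$$

uniformly in $(x,y)$.

Suppose first that $|\lambda|\le t^{1/8}$. A direct computation gives

$$
\sigma=X-\frac z{\sqrt t}+\frac{\varepsilon\theta}4\Big(\lambda^2s-\frac{2\lambda w}{t^{1/4}}+\frac{w^2}{t^{3/2}}\Big)=X+\frac{\varepsilon\lambda^2s}4+O(t^{-1/8})
$$

on the support of $G$. Since $\kappa'$ is Lipschitz, the integral in (4.1) is $O(t^{-1/8})$.

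Suppose next that $|\lambda|\ge t^{1/8}$. Then $|y-w|\ge|y|/2$ for $|w|\le R$. Hence, for $0\le s\le R$,

$$
\varepsilon\,\partial_s\sigma=\frac{(y-w)^2}{4\sqrt t\,(t-s)^2}\ge\frac{\lambda^2}{16}.
$$

Changing variables and using $\kappa'\in L^1(\mathbb R)$, we get $\int_0^R|\kappa'(\sigma)|\,ds\le C\lambda^{-2}$. The same bound holds for $\int_0^R|\kappa'(X+\varepsilon\lambda^2s/4)|\,ds$. So the integral in (4.1) is $O(t^{-1/4})$. ∎

*Proof of Theorem 2.* We have $W(t)u_0=S_1(t)*\phi$. Thus (1.4) follows from (2.5), (3.6) and Proposition 7(iii).

By (3.4) and Proposition 7(iii), $F$ is integrable in space-time, so $m$ is integrable. Write

$$
u(t)=S_1(t)*\phi+\int_0^{t/2}S_1(t-s)*F(s)\,ds+\int_{t/2}^tS_1(t-s)*F(s)\,ds .
$$

The last term is $o(t^{-7/4})$ in $L^\infty$, by (3.5) and Proposition 7(iii). Apply Lemma 8 to the first term and Lemma 9 to the second. Since $\int F(s)\,dx\,dy=-m(s)$, we obtain (1.5). ∎

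*Proof of Corollary 3.* Extend $m$ by zero to $s<0$, and write $\widehat h(\omega)=\int h(s)e^{-i\omega s}\,ds$. By Fubini's theorem,

$$
P(X,Y)=\int ikA(k)e^{ikX}\,\widehat\Phi\Big(\frac{\varepsilon kY}2\Big)dk,\qquad
Q(X,\lambda)=\int ikA(k)e^{ikX}\,\widehat m\Big(-\frac{\varepsilon k\lambda^2}4\Big)dk. \tag{4.2}
$$

By dominated convergence and the Riemann–Lebesgue lemma, the maps $Y\mapsto P(\cdot,Y)$ and $\lambda\mapsto Q(\cdot,\lambda)$ are continuous into $L^\infty(\mathbb R)$ and vanish at infinity. Their values at zero are $\Phi_*\kappa'$ and $m_*\kappa'$. Since $\partial_xK=t^{-7/4}\kappa'(X)$, formula (1.5) gives (b), (c) and the first assertion of (a).

For the converse in (a), suppose that (1.2) holds and that $r(t_i)\ge\lambda t_i^{5/4}$ for some $\lambda>0$ and some sequence $t_i\to\infty$. Compare (1.2) and (1.5) at $y=\lambda t_i^{5/4}$. As $x$ is arbitrary, we get $Q(X,\lambda)=Q(X,0)$ for all $X$. Since $kA(k)\neq0$ for $k\ne0$, (4.2) shows that $\widehat m$ is constant. By Riemann–Lebesgue, $m=0$.

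For (d), split the plane at $|y|=t^{11/8}$.

- In the inner part, $t^{7/4}u=\Phi_*\kappa'(X)-Q(X,\lambda)+o(1)$, and $(X,\lambda)$ ranges over $\mathbb R\times[-t^{1/8},t^{1/8}]$.
- In the outer part, $t^{7/4}u=P(X,Y)+o(1)$, and $(X,Y)$ ranges over $\mathbb R\times\{|Y|\ge t^{-1/8}\}$.

Taking suprema gives the limit $\Lambda$. If $\Lambda=0$, then $P=0$, so $\Phi=0$ by (4.2). Then $Q=0$, so $m=0$. The converse is clear.

Finally, if $p$ is odd and $u_0\neq0$, then $u^{p+1}\ge0$ and $u\not\equiv0$, so $m\not\equiv0$. ∎

**Remark.** For $p=1$, the hypothesis $\phi\in L^2$ is necessary for the nonlinear term of $\mathcal N_0$ to be finite. Indeed, suppose $u\in L^2([0,\infty))$. Then (2.2) and Proposition 7(i) give $\|n\|_{L^2}\le C_0\|F\|_{L^{4/3}}\le C\|u\|_{L^2}$ in space-time. By Plancherel's theorem,

$$
\|\partial_x^{-1}u_0\|_2^2=2\nu\int_0^\infty\|W(t)u_0\|_2^2\,dt\le C\int_0^\infty\|u(t)\|_2^2\,dt .
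$$

## 5. Data without the zero-mass condition

For general $L^2$ data, (3.6) gives only $\|n(t)\|_\infty\le Ct^{-3/4}$. We improve this using the opposite curvature of the two parabolas.

**Lemma 10.** *For $s\ge1$ and $r>0$,*

$$
\big\||S_1(r)|*|S_0(s)|\big\|_\infty\le C\begin{cases}r^{-3/2}s^{-1/4},& r\ge s,\\[2pt] (r^{-3/4}+r^{-1})\,s^{-1},& r\le s.\end{cases}
$$

*Proof.* Write

$$
|S_1(x,y,r)|=f\Big(x+\frac{\varepsilon y^2}{4r}\Big),\qquad |S_0(x,y,s)|=g\Big(x+\frac{\varepsilon y^2}{4s}\Big).
$$

In this proof, norms and convolutions of $f$ and $g$ are one-dimensional. By (2.4) and (2.6),

$$
\|f\|_\infty\le Cr^{-7/4},\quad \|f\|_1\le Cr^{-5/4}(1+r^{-1/4}),\quad \|g\|_\infty\le Cs^{-5/4},\quad \|g\|_1\le Cs^{-3/4}.
$$

Let $h=f*g$ and $\tau=rs/(r+s)\le\min\{r,s\}$. Integrate first in the horizontal variable and then complete the square. For some $c=c(x,y,r,s)$, the planar convolution at $(x,y)$ equals

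$$
\int_{\mathbb R}h\Big(x+\frac{\varepsilon(y-w)^2}{4r}+\frac{\varepsilon w^2}{4s}\Big)dw
=\int_{\mathbb R}h\Big(c+\frac{\varepsilon w^2}{4\tau}\Big)dw
=2\sqrt\tau\int_0^\infty h(c+\varepsilon\sigma)\frac{d\sigma}{\sqrt\sigma}.
$$

Splitting the last integral at $\sigma=\|h\|_1/\|h\|_\infty$ bounds this by $C(\tau\|h\|_1\|h\|_\infty)^{1/2}$. By Young's inequality, that quantity is bounded by each of

$$
Cs^{1/2}\|g\|_1\big(\|f\|_1\|f\|_\infty\big)^{1/2}
\qquad\text{and}\qquad
Cr^{1/2}\|f\|_1\big(\|g\|_1\|g\|_\infty\big)^{1/2}.
$$

Use the first when $r\ge s$ and the second when $r\le s$. ∎

*Proof of Theorem 4.* Constants may now also depend on $\|u_0\|_1$. Put $\ell(t)=W(t)u_0$, so that $u=\ell+n$ and

$$
|\ell(s)|\le|S_0(s)|*|u_0|,\qquad \|\ell(s)\|_\infty\le Cs^{-5/4}.
$$

Assume that

$$
\|n(s)\|_\infty\le Cs^{-\alpha}\qquad(s\ge\tfrac12), \tag{5.1}
$$

where $\alpha=\frac34$ or $\alpha=\frac54$. Then $u$ satisfies the same bound. Set $\beta=\frac14$ in the first case and $\beta=\frac12$ in the second. By (3.6), (5.1) holds with $\alpha=\frac34$. We run the following argument twice.

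*Step 1: $L^2$ bounds for $n$.* By (3.2) and Proposition 7(ii), for $k=0,1,2$ and $s\ge\frac12$,

$$
\|\partial_x^kF(s)\|_2\le C\|u(s)\|_\infty^p\|\partial_x^ku(s)\|_2\le Cs^{-\alpha-k/2}.
$$

Also $\int_0^1\|F(s)\|_2\,ds\le M\|u\|_{L^4([0,1])}^2\le C$. Since $\|\partial_x^jW(r)\|_{L^2\to L^2}\le Cr^{-j/2}$, for $t\ge1$ we obtain

$$
\|\partial_x^kn(t)\|_2\le Ct^{-\frac{k+1}2}\int_0^{t/2}\|F\|_2\,ds+C\int_{t/2}^t(t-s)^{-1/2}\|\partial_x^kF\|_2\,ds\le Ct^{-\beta-k/2}. \tag{5.2}
$$

*Step 2: splitting the source.* For $s\ge1$ write $F=F_1+F_2$, where $F_2=-n^{p+1}/(p+1)$. The mean value theorem gives

$$
|F_1(s)|\le\max\{|u|,|n|\}^p\,|\ell(s)|\le Cs^{-\alpha}\,|S_0(s)|*|u_0|. \tag{5.3}
$$

By (5.1) and (5.2),

$$
\|\partial_x^kF_2(s)\|_1\le Cs^{-2\beta-k/2},\qquad k=0,1,2. \tag{5.4}
$$

*Step 3: the Duhamel integral.* Let $t\ge2$. By (2.5) and (3.4), the time interval $[0,1]$ contributes at most $Ct^{-7/4}$ to $\|n(t)\|_\infty$. The interval $[t-t^{-2},t]$ contributes at most

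$$
Ct^{-1}\int_0^{t^{-2}}r^{-3/4}\,dr\le Ct^{-3/2}.
$$

Split the remaining interval $[1,t-t^{-2}]$ at $t/2$. By (5.3) and Lemma 10, $F_1$ contributes at most

$$
Ct^{-3/2}\int_1^{t/2}s^{-1/4-\alpha}\,ds+Ct^{-1-\alpha}\int_{t^{-2}}^{t/2}\big(r^{-3/4}+r^{-1}\big)\,dr .
$$

The second term is at most $Ct^{-3/4-\alpha}\le Ct^{-3/2}$. By (5.4) and (2.5), $F_2$ contributes at most

$$
Ct^{-7/4}\int_1^{t/2}s^{-2\beta}\,ds+Ct^{-3/4-2\beta}.
$$

Altogether,

$$
\|n(t)\|_\infty\le Ct^{-3/2}\Big(1+\int_1^{t}s^{-1/4-\alpha}\,ds\Big)+Ct^{-7/4}\int_1^{t}s^{-2\beta}\,ds+Ct^{-3/4-2\beta}. \tag{5.5}
$$

Times $\frac12\le t\le2$ are covered by (3.6).

With $(\alpha,\beta)=(\frac34,\frac14)$, the right side of (5.5) is $O(t^{-5/4})$. Hence (5.1) holds with $\alpha=\frac54$. With $(\alpha,\beta)=(\frac54,\frac12)$, the right side is $O(t^{-3/2})$. This proves (1.6).

Formula (1.7) follows from (1.6) and Lemma 8 with $j=0$. For each $t$, the pair $(X,Y)=(X,y/t^{3/2})$ ranges over all of $\mathbb R^2$. Therefore

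$$
\lim_{t\to\infty}t^{5/4}\|u(t)\|_\infty=\sup_{X,Y}\Big|\int_{\mathbb R}A(k)e^{ikX}\,\widehat\mu\Big(\frac{\varepsilon kY}2\Big)dk\Big| .
$$

By uniqueness of Fourier transforms, this vanishes if and only if $\mu=0$ a.e. ∎
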